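\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
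\DeclareMathOperator{\End}{End}

\begin{document}

\title{A Burchnall-Chaundy theorem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any $n+1$ commuting partial differential operators in $n$ variables satisfy a polynomial relation over the field of functions which commute with them. The coefficients may be arbitrary meromorphic functions, and nothing is assumed about the principal symbols. We also describe the centralizer of a quantum integrable system, and treat fractional and difference operators.
\end{abstract}

\maketitle

\section{Introduction}

Two commuting ordinary differential operators, one of which has positive order, satisfy a polynomial equation with constant coefficients. This theorem of Burchnall and Chaundy \cite{BC} produces the spectral curve on which the classification of commuting operators is based. The question of the existence of a spectral variety for commuting operators in $n$ variables was raised by Kasman and Previato \cite{KP}, who studied it using differential resultants; see also the survey \cite{Pr}.

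The results we know of in several variables need extra hypotheses. Some require non-degeneracy of the principal symbols or of a resultant \cite{BEG,KP,Kr,KOZ}. Others restrict the coefficients: for example, subfields of the $n$th Weyl skew field have transcendence degree at most $n$ (see \cite{Re}). Some restriction is unavoidable, since multiplication operators commute and need not be algebraically related.

We show here that multiplication operators are the only obstruction. If no non-constant function commutes with $n+1$ given commuting operators, then these operators satisfy a polynomial equation with constant coefficients. In general they satisfy one over the field of functions which commute with them.

The proof also applies in the skew field of fractions, where it extends the one-variable theorem of Casper, Horozov, Iliev and Yakimov \cite{CHIY}. A simpler argument gives the analogous statement for difference operators.

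\subsection{Differential operators}

Except in the statement and proof of Theorem \ref{diff}, $K$ is a field of characteristic zero with commuting derivations $\delta_1,\dots,\delta_n$, whose field of constants $k$ is algebraically closed. The basic examples are the meromorphic functions on a domain in $\bC^n$, and the fraction field of $\bC[[x_1,\dots,x_n]]$. The ring of differential operators is
\[D=K[\del_1,\dots,\del_n],\qquad [\del_i,\del_j]=0,\qquad [\del_i,f]=\delta_i(f).\]
It is a noetherian domain, and we write $Q$ for its skew field of fractions. The order and the principal symbol extend to homomorphisms $Q^*\to\bZ$ and $\sigma\colon Q^*\to K(\zeta_1,\dots,\zeta_n)^*$. In particular they are invariant under conjugation.

\begin{defn}
\begin{itemize}
\item[(a)] The field of invariants of a collection of operators $P_i\in D$ is
\[K_0=\{f\in K: [P_i,f]=0\text{ for all }i\}.\]
\item[(b)] The rank $\rk(K_1)$ of a subfield $K_1\subset K$ is the dimension of the subspace of $K^n$ spanned by the gradients $\nabla f=(\delta_1f,\dots,\delta_nf)$ of the elements $f\in K_1$.
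\end{itemize}
\end{defn}

Thus the rank counts functionally independent elements. It is at most $n$, even when the transcendence degree is infinite.

\subsection{The spectral variety problem}

If the operators $P_1,\dots,P_m$ commute, then together with their field of invariants they generate a commutative domain $K_0[P_1,\dots,P_m]\subset D$. We take the question of \cite{KP} in the following form.

\begin{problem}\label{prob}
Does this domain have transcendence degree at most $n$ over $K_0$?
\end{problem}

The field $K_0$ cannot be replaced by $k$, even for operators of positive order.

\begin{example}
For $n=2$ the operators $\del_2$, $x_1\del_2$, $e^{x_1}\del_2$ commute and are algebraically independent over $\bC$. Their invariants are the functions of $x_1$.
\end{example}

A dimension count shows that any $n+1$ commuting operators satisfy a relation $\sum f_\beta P^\beta=0$ with $f_\beta\in K$. If there are enough common eigenfunctions, applying the relation to them gives one with constant coefficients. The difficulty is that there may be no common eigenfunctions at all.

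\begin{example}\label{planes}
For $n=3$ consider
\[P_1=\del_3,\qquad P_2=\del_1+\del_2\del_3,\qquad P_3=x_2-x_1\del_3.\]
These operators commute, are algebraically independent over $\bC$, and have only constant invariants. Nevertheless $P_3+x_1P_1-x_2=0$. A common eigenfunction with eigenvalues $\lambda_i$ is therefore supported on the plane $x_2=\lambda_3+\lambda_1x_1$.
\end{example}

\subsection{Solution to the problem}

Our main result answers Problem \ref{prob} with a sharper bound.

\begin{thm}\label{main}
Let $P_1,\dots,P_m\in D$ be commuting operators with field of invariants $K_0$. Then
\[\trdeg_{K_0}K_0[P_1,\dots,P_m]\leq n-\rk(K_0).\]
In particular, if no non-constant function commutes with all the $P_i$, then any $n+1$ of them satisfy a non-trivial polynomial relation with constant coefficients.
\end{thm}

Equality holds for the operators $\del_{r+1},\dots,\del_n$ on $\bC^n$, for each $r$. The theorem has the following consequences.

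\begin{cor}\label{maxi}
Let $A\subset D$ be a commutative $k$-subalgebra.
\begin{itemize}
\item[(a)] If $A$ is maximal commutative, its transcendence degree over the field $A\cap K$ is at most $n-\rk(A\cap K)$.
\item[(b)] Suppose $A$ contains an operator $P$ such that the $n$ polynomials $\del\sigma(P)/\del\zeta_i$ are linearly independent over $K$. Then $\trdeg_kA\leq n$.
\end{itemize}
\end{cor}

Part (b) applies, for instance, when $A$ contains a Schr\"odinger operator with an arbitrary analytic metric and potential.

Our second result concerns quantum integrable systems. Results of this type are due to Amitsur \cite{Am} for $n=1$, and to Makar-Limanov \cite{ML} for Weyl skew fields; see also \cite{BEG}.

\begin{thm}\label{cent}
Let $P_1,\dots,P_n\in D$ be commuting operators which are algebraically independent over $k$ and have only constant invariants. Then their centralizer in $Q$ is commutative, and is a finite extension of $k(P_1,\dots,P_n)$.
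\end{thm}

So the centralizer in $Q$ is the function field of an $n$-dimensional variety. We make no claim that the centralizer in $D$ is a finitely generated algebra.

\subsection{Two extensions}

Elements of $Q$ are called fractional differential operators. For these the statements must allow for conjugation.

\begin{thm}\label{frac}
Let $a_1,\dots,a_m\in Q$ commute.
\begin{itemize}
\item[(a)] There are $g\in Q^*$ and a subfield $k\subset K_1\subset K$ commuting with the elements $b_i=ga_ig^{-1}$, such that
\[\trdeg_{K_1}K_1[b_1,\dots,b_m]\leq n-\rk(K_1).\]
\item[(b)] Suppose that no conjugate of a non-constant function commutes with all the $a_i$. Then $L=k(a_1,\dots,a_m)$ has transcendence degree at most $n$. If equality holds, the centralizer of $L$ in $Q$ is a commutative field of finite degree over $L$.
\end{itemize}
\end{thm}

Centralizers of fractional operators in one variable were studied by Goodearl \cite{Go}. Algebraic dependence was proved in \cite[Theorem A]{CHIY} when one of the two operators has nonzero order. Corollary \ref{one} below covers order zero as well.

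For the second extension, let $\Gamma=\bZ^n$ act by automorphisms on an arbitrary field $K$. The ring of partial difference operators is
\[K[\Gamma]=\bigoplus_{\gamma\in\Gamma}K\,t^\gamma,\qquad t^\gamma t^{\gamma'}=t^{\gamma+\gamma'},\qquad t^\gamma f=\gamma(f)\,t^\gamma.\]

\begin{thm}\label{diff}
Let $P_1,\dots,P_m\in K[\Gamma]$ commute. Let $\Gamma_0\subset\Gamma$ be the subgroup generated by their supports, and $K_0\subset K$ its fixed field. Then $\trdeg_{K_0}K_0[P_1,\dots,P_m]$ is at most the rank of $\Gamma_0$.
\end{thm}

The proof of Theorem \ref{main} can be pictured using Example \ref{planes}. We treat the operators as spectral parameters $\lambda$ acting on the right, and consider the support of the resulting module in the space of pairs $(x,\lambda)$. Suppose it has dimension $d$ for fixed $x$, and codimension $c$ for fixed $\lambda$. A growth estimate gives $c+d\leq n$. The values of $\lambda$ which occur sweep out an analytic set of dimension $c+d$, and the main point is to show that its failure to be algebraic is accounted for by invariants.

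\section{Constants of a compositum}\label{sec_const}

This section contains the field theory needed for the last step of the outline above. Operators play no part in it.

\subsection{Linear algebra}

Let $F$ be a field, and $W$ a subspace of the space $F^{(I)}$ of finitely supported vectors. Call $w\in W$ primitive if its support is minimal among the supports of nonzero elements of $W$, and one of its coordinates is $1$.

\begin{lemma}\label{prim}
The primitive vectors span $W$. If an additive map $\phi\colon F\to F$ with $\phi(1)=0$ preserves $W$ when applied to each coordinate, then it kills every primitive vector.
\end{lemma}

\begin{proof}
The support of a nonzero element of $W$ can be reduced by subtracting a multiple of a primitive vector. If $w$ is primitive then $\phi(w)$ has strictly smaller support, and so vanishes.
\end{proof}

In particular, if $W$ is spanned by vectors with coordinates in a subfield $A$, then its primitive vectors have coordinates in $A$. To see this take $\phi=1-\pi$, with $\pi$ an $A$-linear projection of $F$ onto $A$.

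\subsection{Differentials}

Write $\Omega_A$ for the K\"ahler differentials of a field $A$ over $k$. Given $A\subset F$ we identify $F\otimes_A\Omega_A$ with the subspace $F\Omega_A\subset\Omega_F$. Since the characteristic is zero, elements of $F$ are algebraically independent over $A$ precisely when their differentials are linearly independent modulo $F\Omega_A$.

A $k$-derivation $\eta$ of $F$ is the same thing as a linear form on $\Omega_F$. It also acts on $\Omega_F$ by the Lie derivative
\[\cL_\eta(u\,\dd v)=\eta(u)\,\dd v+u\,\dd(\eta v).\]
If $\eta$ kills $A$, then $\cL_\eta$ preserves $F\Omega_A$, and acts by applying $\eta$ to the coordinates with respect to any basis of $\Omega_A$.

\subsection{A dimension formula}\label{sec_formula}

Let $F=KL$ be a field generated by $K$ and a finitely generated extension $L$ of $k$. Each $\xi\in F^n$ defines a derivation $\delta_\xi=\sum\xi_i\delta_i\colon K\to F$. Let $T\subset F^n$ be the subspace of those $\xi$ for which $\delta_\xi$ extends to a derivation of $F$ killing $L$. The extension is unique, and we again call it $\delta_\xi$. Put
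\[d=\trdeg_KF,\qquad c=n-\dim_FT,\]
\[E=\{u\in F:\delta_\xi(u)=0\text{ for all }\xi\in T\},\qquad E_0=\{u\in E: u\text{ is algebraic over }K\}.\]
The field $E$ contains $L$ and is algebraically closed in $F$. The $\delta_i$ extend uniquely to algebraic extensions of $K$, so $\rk(E_0)$ makes sense. The use of Lie derivatives in the next proof follows Ax \cite{Ax}.

\begin{prop}\label{formula}
\begin{itemize}
\item[(a)] There is an equality $\trdeg_{E_0}E+\rk(E_0)=c+d$.
\item[(b)] If $E_0=k$ and $E$ is algebraic over $L$, then $[E:L]<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\nabla\colon F\Omega_K\to F^n$ be the linear map sending $\dd f$ to $\nabla f$, and set
\[\cJ=\ker\nabla,\qquad \cW=F\Omega_K\cap F\Omega_E,\qquad \cN=\cJ\cap F\Omega_E.\]
Since $\Omega_F=F\Omega_K+F\Omega_E$, the subspace $\cW$ has codimension $d$ in $F\Omega_E$. For the same reason, $\delta_\xi$ extends to a derivation killing $E$ if and only if $\xi$ is orthogonal to $\nabla(\cW)$. By the definition of $E$ this happens precisely for $\xi\in T$. So $\nabla(\cW)$ has dimension $c$, and
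\begin{equation}\label{codim}
\dim_F\,(F\Omega_E/\cN)=c+d.
\end{equation}

We claim that $\cN$ is spanned by elements of $\Omega_E$. The space $\cJ$ is spanned by forms $\omega=\sum_ju_j\,\dd v_j$ with $u_j,v_j\in K$ and $\sum_ju_j\delta_i(v_j)=0$ for all $i$. For $\xi\in T$ the terms of $\cL_{\delta_\xi}\omega$ involving $\dd\xi_i$ cancel, leaving
\[\cL_{\delta_\xi}\omega=\sum_i\xi_i\omega_i,\qquad \omega_i=\sum_j\big(\delta_i(u_j)\,\dd v_j+u_j\,\dd(\delta_iv_j)\big).\]
The derivations commute, so $\nabla\omega_i=\delta_i(\nabla\omega)=0$. Hence $\cL_{\delta_\xi}$ preserves $\cJ$, and therefore $\cN$. The claim follows from Lemma \ref{prim}.

Next let $\eta$ be a derivation of $F$ killing $K$. Then $\cL_\eta$ preserves $\cJ$. Take $\omega=\sum_ju_j\,\dd v_j\in\cN$ with $u_j,v_j\in E$. Since $\omega\in F\Omega_K$ we have $\sum_ju_j\eta(v_j)=0$. Applying $\dd$ to this relation gives
\[\cL_\eta\omega=\sum_j\big(\eta(u_j)\,\dd v_j-\eta(v_j)\,\dd u_j\big)\in F\Omega_E.\]
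So $\cL_\eta$ preserves $\cN$. By Lemma \ref{prim}, $\cN$ is spanned by elements of $F\Omega_K$ whose coordinates are killed by all such $\eta$, and hence are algebraic over $K$.

Embed $F$ in an algebraically closed field $U$ of larger cardinality, and let $A$ and $B$ be the algebraic closures of $K$ and $E$ in $U$. We have shown that $U\cN$ satisfies the hypotheses of Theorem \ref{descent}. Thus $U\cN\subset U\Omega_C$, where $C=A\cap B$. If $u\in C$, all its conjugates over $F$ lie in $C$, so its minimal polynomial over $F$ has coefficients in $C\cap F=E_0$. Hence $C$ is the algebraic closure of $E_0$, and
\[\cN\subset F\Omega_{E_0}\subset\cW.\]
It follows that $F\Omega_{E_0}/\cN\cong\nabla(F\Omega_{E_0})$ has dimension $\rk(E_0)$. Together with \eqref{codim} this proves (a).

For (b), write $X\sim Y$ if the subfields $X,Y\subset U$ satisfy $X\Phi=Y\Phi$ for some $\Phi\subset U$ finitely generated over $k$. This is an equivalence relation, preserved by $\Aut(U/k)$. Choose generators of $L$, and a subfield $A_1\subset A$, finitely generated over $k$, over which the ideal of their relations over $A$ is defined. Then $\Phi=A_1L$ is linearly disjoint from $A$ over $A_1$.

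Let $\bar A_1\subset A$ be the algebraic closure of $A_1$. By linear disjointness $A\Phi$ is a regular extension of $\bar A_1\Phi$. Since $E\subset A\Phi$ is algebraic over $\Phi$, we get $E\subset\bar A_1\Phi$. The extensions $\bar A_1\Phi/\Phi$ and $\bar A_1/A_1$ have the same Galois group, so $E\Phi=A_2\Phi$ for some $A_2\subset\bar A_1$. Thus $E\sim A_2$, and the class of $E$ is fixed by both $\Aut(U/A)$ and $\Aut(U/B)$.

Since $C=k$, Theorem \ref{descent} now gives $\tau\in\Aut(U/k)$ such that $\tau E\sim E$, and $\tau E$ is linearly disjoint from $E$ over $k$. The field $E\cdot\tau E$ lies in a finitely generated extension of $E$, so is itself finitely generated over $E$. It is algebraic over $E\cdot\tau L$, whence
\[[E:L]=[\tau E:\tau L]=[E\cdot\tau E:E\cdot\tau L]<\infty.\qedhere\]
\end{proof}

\section{Commuting differential operators}\label{sec_main}

Here we prove Theorem \ref{main}. We first obtain the bound after a conjugation in $Q$, and then show that the conjugation can be removed.

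\subsection{The spectral module}\label{sec_module}

Fix commuting elements $a_1,\dots,a_m\in Q$. Let $L=k(a_1,\dots,a_m)$, and let $Z\subset Q$ be its centralizer. We make $Q$ into a module over $D\otimes_kL$ by setting $(r\otimes l)\cdot x=rxl$. The subring $S=K\otimes_kL$ is commutative and noetherian, and the $\delta_i$ extend to derivations of $S$ killing $L$. For $s\in S$ and $x\in Q$ the Leibniz rule reads
\begin{equation}\label{leib}
s\cdot(\del^\alpha x)=\sum_{\gamma\leq\alpha}(-1)^{|\gamma|}\binom{\alpha}{\gamma}\,\del^{\alpha-\gamma}\big(\delta^\gamma(s)\cdot x\big).
\end{equation}
We shall often use the Ore condition, in the form that any two nonzero left $D$-submodules of $Q$ have nonzero intersection.

\begin{defn}
For $x\in Q$ let $W_N(x)$ be the left $K$-span of the elements $\del^\alpha x\,a^\beta$ with $|\alpha|+|\beta|\leq N$. We call $x$ small if $\dim_KW_N(x)=O(N^n)$.
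\end{defn}

The small elements form a left $D$-submodule $H\subset Q$, which is stable under right multiplication by $Z$. In particular $H$ is a $D\otimes L$-module. If all the $a_i$ lie in $D$ then $1\in H$, because the operators in $W_N(1)$ have order $O(N)$. In Sections \ref{sec_main} and \ref{sec_cent} we assume that $H\neq0$. Proposition \ref{small} will show that this always holds.

Let $\fp\subset S$ be maximal among the annihilators of nonzero elements of $H$. It is a prime ideal. Put
\[V=\{x\in H:\fp\cdot x=0\},\qquad F=\operatorname{Frac}(S/\fp).\]
Every nonzero element of $V$ has annihilator exactly $\fp$, so $V$ embeds in the $F$-vector space $F\otimes_SV$. Note that $V$ is stable under right multiplication by $Z$. By \eqref{leib}, each element of $DV$ is killed by a power of $\fp$.

The field $F$ is a compositum of $K$ and $L$, and we use the notation $T,c,d,E,E_0$ of Section \ref{sec_formula}. A bar will denote the residue map $S_\fp\to F$. A vector $\xi$ lies in $T$ precisely when the derivation $s\mapsto\sum\xi_i\,\overline{\delta_is}$ kills $\fp$, and it then induces $\delta_\xi$. Hence
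\begin{equation}\label{perp}
T^\perp=\operatorname{span}_F\{\overline{\nabla p}:p\in\fp\}.
\end{equation}

\subsection{A growth estimate}

The next result is a form of Kashiwara's lemma on modules supported on a subvariety (compare \cite[Section 1.6]{HTT}).

\begin{lemma}\label{growth}
There is an $\epsilon>0$ such that if $x_1,\dots,x_r\in V$ are linearly independent over $F$, then
\[\dim_K\sum_iW_N(x_i)\geq\epsilon\,r\,N^{c+d}\qquad\text{for all }N\geq1.\]
In particular $c+d\leq n$.
\end{lemma}

\begin{proof}
Renumber so that $T^\perp$ projects isomorphically onto the first $c$ coordinates. Clearing denominators in \eqref{perp}, we find $p_1,\dots,p_c\in\fp$ and $s\in S\setminus\fp$ such that the matrix $(\delta_ip_j)_{i,j\leq c}$ is $s$ times the identity modulo $\fp$. Take $\alpha,\beta\in\bN^c$ with $|\alpha|\leq|\beta|$, and $x\in V$. Then \eqref{leib} gives
\[p^\beta\cdot(\del^\alpha x)=\begin{cases}\beta!\,(-s)^{|\beta|}\cdot x&\text{if }\alpha=\beta,\\0&\text{otherwise.}\end{cases}\]
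It follows that if elements $y_j\in V$ are linearly independent over $K$, then so are the elements $\del^\alpha y_j$ with $\alpha\in\bN^c$. Indeed, given a relation, apply $p^\beta$ for an index $\beta$ of maximal length occurring in it.

Some $d$ of the $a_i$ are algebraically independent over $K$ in $F$. So the elements $x_ia^\beta$ with $|\beta|\leq M$ span a $K$-subspace of $V$ of dimension at least $r\binom{M+d}{d}$. Taking $M=\lfloor N/2\rfloor$, the dimension in the statement is at least $r\binom{M+d}{d}\binom{M+c}{c}$. The last assertion follows because the elements of $V$ are small.
\end{proof}

\subsection{Constants as right multiplications}

We now show that elements of $E$ act on $V$ by right multiplication.

\begin{lemma}\label{right}
Let $u\in E$, and let $x_1,x_2\in V$ be nonzero elements such that $u\cdot x_1$ and $u\cdot x_2$ lie in $V\subset F\otimes_SV$. Then there is an equality in $Q$
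\[x_1^{-1}(u\cdot x_1)=x_2^{-1}(u\cdot x_2).\]
\end{lemma}

\begin{proof}
We first show that for each $j\geq0$ there is an $s\in S_\fp$ with
\begin{equation}\label{flat}
\bar s=u,\qquad \overline{\delta^\alpha s}=0\quad\text{for }1\leq|\alpha|\leq j.
\end{equation}
This is clear for $j=0$. Suppose $s$ satisfies the conditions for $j-1$, and consider the form
\[h(y)=\sum_{|\alpha|=j}\overline{\delta^\alpha s}\;\frac{y^\alpha}{\alpha!}\in F[y_1,\dots,y_n].\]
For $|\alpha|=j-1$ the element $\overline{\delta^\alpha s}$ is $u$ or $0$, so it is killed by $\delta_\xi$ for every $\xi\in T$. This says that $\sum\xi_i\,\del h/\del y_i=0$ for all $\xi\in T$. By \eqref{perp}, $h$ is therefore an $F$-linear combination of products of $j$ linear forms $\overline{\nabla p}\cdot y$ with $p\in\fp$. Subtracting from $s$ the corresponding $S_\fp$-linear combination of products of $j$ elements of $\fp$ gives \eqref{flat}.

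Now choose nonzero $r_1,r_2\in D$ with $r_1x_1=r_2x_2$. Take $j$ to be at least their orders, and $s$ as in \eqref{flat}. The $\del_i$ act on the localization $H_\fp$ by the quotient rule, and \eqref{leib} still holds there. It gives $s\cdot(r_ix_i)=r_i(u\cdot x_i)$ in $H_\fp$. Hence
\[y=r_1(u\cdot x_1)-r_2(u\cdot x_2)\in H\]
is killed by some $t\in S\setminus\fp$. It is also killed by a power of $\fp$. If $y$ were nonzero, some nonzero element of $S\cdot y$ would be killed by both $\fp$ and $t$, contradicting the maximality of $\fp$. So $r_1(u\cdot x_1)=r_2(u\cdot x_2)$, and we multiply on the left by the inverse of $r_1x_1=r_2x_2$.
\end{proof}

\begin{prop}\label{conj}
The field $E_0$ is contained in $K$. For any nonzero $g\in V$ it commutes with the elements $b_i=ga_ig^{-1}$, and
\[\trdeg_{E_0}E_0[b_1,\dots,b_m]\leq n-\rk(E_0).\]
\end{prop}

\begin{proof}
Let $u\in E_0$ be nonzero, with minimal polynomial $\sum f_iX^i$ over $K$. As $K[u]$ is finite-dimensional, we can clear denominators to find a nonzero $x\in V$ with $K[u]\cdot x\subset V$. By Lemma \ref{right} there is a $w\in Q^*$ such that $u\cdot y=yw$ for all $y\in K[u]\cdot x$. Therefore
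\[\sum_if_i\,x\,w^i=0.\]
The element $w$ has order zero, since otherwise the nonzero terms of this sum would have distinct orders. Taking symbols gives $\sum f_i\,\sigma(w)^i=0$. But $K$ is algebraically closed in $K(\zeta_1,\dots,\zeta_n)$, so the minimal polynomial of $u$ has a root in $K$. Thus $u\in K$.

Elements $u\in E_0$ therefore act on $V$ by left multiplication. Applying Lemma \ref{right} to $g$ and $gl$, for $l\in L^*$, shows that $g^{-1}ug$ commutes with $l$. So $u$ commutes with the $b_i$.

Finally, for $f_\beta\in E_0$ we have $\sum f_\beta b^\beta=\big(\sum f_\beta\,g\,a^\beta\big)g^{-1}$, and this vanishes precisely when $\sum f_\beta\otimes a^\beta\in\fp$. So $E_0[b_1,\dots,b_m]$ embeds in $E$ over $E_0$. The inequality follows from Proposition \ref{formula}(a) and Lemma \ref{growth}.
\end{proof}

\subsection{Removing the conjugation}

For differential operators the element $g$ can be eliminated.

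\begin{lemma}\label{remove}
Let $P_1,\dots,P_m\in D$ commute, let $g\in Q^*$, and suppose that a subfield $K_1\subset K$ commutes with the elements $b_i=gP_ig^{-1}$. Then $K_1$ commutes with the $P_i$, and every polynomial relation over $K_1$ satisfied by the $b_i$ is satisfied by the $P_i$.
\end{lemma}

\begin{proof}
Take $f_1,\dots,f_s\in K_1$. The derivations $\ad f_j$ of $D$ commute and lower the order, so they define an injective ring homomorphism
\[\theta=\exp\Big(\sum_jy_j\ad f_j\Big)\colon D\to D[y_1,\dots,y_s].\]
Let $\nu(r)$ be the total degree of $\theta(r)$ in the $y_j$, with $\nu(0)=-\infty$. Then
\[\nu(rr')=\nu(r)+\nu(r'),\qquad \nu(r+r')\leq\max\{\nu(r),\nu(r')\},\qquad \nu([f_j,r])\leq\nu(r)-1,\]
the last because $\theta([f_j,r])=\del\theta(r)/\del y_j$. The function $\nu$ extends to $Q$ with the first two properties, and the third then extends by the Leibniz rule.

If $b=r^{-1}r'\in Q^*$ commutes with all the $f_j$, then $\theta(r)b=\theta(r')$, so $\nu(b)=0$. Thus each nonzero $P_i$ has $\nu(P_i)=\nu(b_i)=0$, which means that it commutes with the $f_j$.

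Suppose now that $\sum_jf_jb^{\beta_j}=0$, so that $\sum_j(g^{-1}f_jg)P^{\beta_j}=0$. Since $g^{-1}f_jg-f_j=g^{-1}[f_j,g]$ has $\nu<0$, the operator $\sum_jf_jP^{\beta_j}$ has $\nu<0$. It lies in $D$, and so is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\rho=\rk(K_0)$, and choose $f_1,\dots,f_\rho\in K_0$ with linearly independent gradients. Apply Proposition \ref{conj} and Lemma \ref{remove} to the commuting operators $P_1,\dots,P_m,f_1,\dots,f_\rho$. We obtain a subfield $K_1\subset K_0$ such that
\[\trdeg_{K_1}K_1[P_1,\dots,P_m,f_1,\dots,f_\rho]\leq n-\rk(K_1).\]
The field $K_2=K_1(f_1,\dots,f_\rho)$ has rank $\rho$, so $\trdeg_{K_1}K_2\geq\rho-\rk(K_1)$. Hence any $n-\rho+1$ of the $P_i$ are algebraically dependent over $K_2\subset K_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maxi}]
The conditions $[P,f]=0$ for $P\in A$ form a system of linear differential equations for $f$. Since $D$ is noetherian, finitely many of them imply the rest. So every sufficiently large finite subset of $A$ has the same field of invariants $K_0$ as $A$, and Theorem \ref{main} applies to these subsets. In case (a), maximality gives $K_0=A\cap K$. In case (b), the equation $[P,f]=0$ implies $\sum_i\delta_i(f)\,\del\sigma(P)/\del\zeta_i=0$, so $K_0=k$.
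\end{proof}

\section{Centralizers}\label{sec_cent}

We keep the notation of Section \ref{sec_module}, and prove Theorem \ref{cent} by letting the centralizer act on a finite-dimensional subspace of $F\otimes_SV$. Throughout the section we assume that $\trdeg_kL=n$, and that no conjugate of a non-constant function lies in $Z$.

By Proposition \ref{conj} we then have $E_0=k$. Proposition \ref{formula}(a) and Lemma \ref{growth} give $n\leq\trdeg_kE=c+d\leq n$. Using Proposition \ref{formula}(b) we conclude that
\begin{equation}\label{equal}
c+d=n,\qquad [E:L]<\infty.
\end{equation}

\subsection{Finiteness}

\begin{prop}\label{finite}
The centralizer $Z$ is finite-dimensional over $L$.
\end{prop}

\begin{proof}
For a nonzero $D\otimes L$-submodule $M\subset H$, let $V_M\subset F\otimes_SV$ be the $F$-span of $V\cap M$. By the Ore condition $M$ meets $DV$, whose elements are killed by powers of $\fp$. So $V_M\neq0$.

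If $M=DxL$ is cyclic then $V_M$ is finite-dimensional. To see this, let $x_1,\dots,x_r\in V\cap M$ be linearly independent over $F$. After multiplying on the right by a common denominator we may assume they lie in $Dx\,k[a_1,\dots,a_m]$. Then $W_N(x_i)\subset W_{N+N_0}(x)$ for some $N_0$. Lemma \ref{growth} and \eqref{equal} give
\[\epsilon\,r\leq\limsup_{N\to\infty}N^{-n}\dim_KW_N(x)<\infty.\]

Choose $M$ with $r=\dim_FV_M$ as small as possible, and take $z\in Z^*$. Then $M\cap Mz$ is a nonzero submodule, and $V_{M\cap Mz}$ is contained in both $V_M$ and $V_Mz$. By minimality $V_Mz=V_M$. So right multiplication gives an embedding of $L$-algebras $Z^{\mathrm{op}}\to\End_F(V_M)$.

The space $T$ is spanned by vectors $\xi=(\bar s_1,\dots,\bar s_n)$ with $s_i\in S$. For each of these put
\[\Theta_\xi(x)=\sum_is_i\cdot(\del_ix),\qquad x\in V.\]
If $p\in\fp$, then $p\cdot\Theta_\xi(x)=-\big(\sum_is_i\,\delta_ip\big)\cdot x=0$. Thus $\Theta_\xi$ preserves $V$ and $V\cap M$. It commutes with $Z$, and satisfies
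\[\Theta_\xi(u\cdot x)=u\cdot\Theta_\xi(x)+\delta_\xi(u)\cdot x\]
for $u\in S/\fp$. This rule extends it to $F\otimes_SV$, and the extension preserves $V_M$.

Consider the elements of $\End_F(V_M)$ commuting with all the $\Theta_\xi$. The space of $F$-linear relations between any finite set of them is stable under the $\delta_\xi$, and so by Lemma \ref{prim} is spanned by relations over $E$. These elements therefore form an $E$-vector space of dimension at most $r^2$. Hence $[Z:L]\leq r^2\,[E:L]$.
\end{proof}

\subsection{Commutativity}

\begin{lemma}\label{comm}
A division subring of $Q$ which is algebraic over its centre is commutative.
\end{lemma}

\begin{proof}
Let $x$ be an element, of degree $e$ over the centre. After subtracting a central element we may assume that the coefficient of $X^{e-1}$ in its minimal polynomial vanishes, and we must show that $x=0$. By Wedderburn's theorem \cite[Section 16]{La} this polynomial is a product of factors $X-x_i$ with each $x_i$ conjugate to $x$. So $x_1+\dots+x_e=0$. If $x\neq0$, all the $x_i$ have the same order and symbol, and their sum has the nonzero symbol $e\,\sigma(x)$. This is a contradiction.
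\end{proof}

\begin{proof}[Proof of Theorem \ref{cent}]
If $g^{-1}fg$ commutes with the $P_i$ for some $f\in K$, then so does $f$ by Lemma \ref{remove}, and hence $f\in k$. The assumptions of this section therefore hold, and we apply Proposition \ref{finite} and Lemma \ref{comm}.
\end{proof}

\section{The general case}

It remains to treat fractional operators, for which the only missing ingredient is a nonzero small element, and difference operators.

\subsection{Fractional operators}

The descending chain in the next proof is adapted from the Krull dimension arguments of \cite{Re,RSW}.

\begin{prop}\label{small}
For any commuting elements $a_1,\dots,a_m\in Q$ there is a nonzero small element.
\end{prop}

\begin{proof}
Let $\Lambda=D[\lambda_1,\dots,\lambda_m]$ with the $\lambda_i$ central, and let $\Lambda_N$ be the $K$-span of the monomials $\del^\alpha\lambda^\beta$ of degree at most $N$. Given an element $x$ of a $\Lambda$-module, $\dim_K\Lambda_Nx$ counts the monomials of degree at most $N$ outside a monomial ideal, namely the ideal of leading monomials of the annihilator of $x$ for the degree-lexicographic order. For large $N$ it is therefore an integer-valued polynomial. We call its degree $e$ the growth of $x$. For $x\neq0$ the leading coefficient is at least $1/e!$.

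For $0\leq j\leq m$ make $M_j=Q[\lambda_{j+1},\dots,\lambda_m]$ into a $\Lambda$-module by letting $\lambda_i$ act as right multiplication by $a_i$ for $i\leq j$. We show by induction that some nonzero $g\in Q\subset M_j$ has growth at most $n+m-j$. For $j=0$ take $g=1$. The case $j=m$ is the proposition.

Suppose $g$ has been found for some $j<m$, and put $e=n+m-j$. The map
\[\pi\colon M_j\to M_j,\qquad \pi(x)=x\lambda_{j+1}-xa_{j+1},\]
is injective, commutes with $\Lambda$ and with left multiplication by $Q$, and has cokernel $M_{j+1}$. Since $\Lambda g$ spans $M_j$ over $Q$, for each $i\geq0$ there is a nonzero $r_i\in D$ with
\[y_i=r_i\,\pi^i(1)=\pi^i(r_i)\in\Lambda g.\]
The image of $y_i$ in $\pi^iM_j/\pi^{i+1}M_j\cong M_{j+1}$ is $r_i$. Suppose every $r_i$ has growth at least $e$ in $M_{j+1}$. Then for each $l$ there is an $N_l$ such that
\[\dim_K\Lambda_{N+N_l}\,g\;\geq\;\dim_K\sum_{i<l}\Lambda_Ny_i\;\geq\;\big(l+o(1)\big)\frac{N^e}{e!}\qquad\text{as }N\to\infty.\]
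For large $l$ this contradicts the fact that $g$ has growth at most $e$. So some $r_i$ has growth at most $e-1$ in $M_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
Part (a) is now Proposition \ref{conj}. Under the hypothesis of (b) we must have $K_1=k$, which gives the bound. The last statement follows from Proposition \ref{finite} and Lemma \ref{comm}.
\end{proof}

\begin{cor}\label{one}
Let $n=1$, and suppose that $a\in Q$ is not conjugate to an element of $K$. Then its centralizer is a commutative field of finite degree over $k(a)$.
\end{cor}

\begin{proof}
Let $f\in K$ be non-constant. The function $\nu$ attached to $f$ in the proof of Lemma \ref{remove} is the order. So any nonzero $b\in Q$ commuting with $f$ has order zero, and $\sigma(b)\in K$. The element $b-\sigma(b)$ also commutes with $f$ and does not have order zero, so $b\in K$. Thus $a$ commutes with no conjugate of $f$. Since $a\notin k$ it is transcendental over $k$, and Theorem \ref{frac}(b) applies.
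\end{proof}

\subsection{Difference operators}

In this case the stabilizer of the prime $\fp$ takes the place of the space $T$, and Proposition \ref{formula} is not needed.

\begin{proof}[Proof of Theorem \ref{diff}]
We may assume that the $P_i$ are nonzero and that $\Gamma=\Gamma_0$. Then $K_0$ is central in the noetherian domain $R=K[\Gamma]$. Let $K[\lambda_1,\dots,\lambda_m]$ act on $R$ by $(f\lambda^\beta)\cdot x=fxP^\beta$. Choose a prime $\fp$ which is maximal among annihilators of nonzero elements, and let $V\subset R$ be the set of elements it kills.

The group $\Gamma$ acts on the coefficients of polynomials, and the nonzero elements of $t^\gamma V$ have annihilator $\gamma(\fp)$. Let $\Gamma_1$ be the stabilizer of $\fp$, so that $V$ is a left $K[\Gamma_1]$-module. The primes $\gamma(\fp)$ for $\gamma\in\Gamma/\Gamma_1$ are distinct maximal annihilators, hence pairwise incomparable. The sum of the corresponding subspaces $t^\gamma V$ is therefore direct.

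We claim that $\Gamma_1$ has finite index. Fix a nonzero $g\in V$. For each $i$ we have $gP_i\in V$, and there are nonzero $r,r'\in R$ with $rg=r'gP_i$. Decomposing along cosets of $\Gamma_1$ and using directness, we may take $r,r'\in K[\Gamma_1]$. Let $\chi\colon\Gamma\to\bZ$ be a homomorphism vanishing on $\Gamma_1$. The maximum of $\chi$ on the support of an operator is additive under products, so it vanishes for $P_i$. The same holds for $-\chi$. Thus $\chi$ vanishes on the supports of all the $P_i$, so $\chi=0$, proving the claim.

The elements $gP^\beta$ with $|\beta|\leq N$ span a $K$-space of dimension $O(N^n)$. So $\fp$ contains a nonzero polynomial $p$ in any given $n+1$ of the variables. By Lemma \ref{prim}, applied to the maps $\gamma-1$ for $\gamma\in\Gamma_1$, we can take $p$ to be fixed by $\Gamma_1$. Then $q=\prod_{\gamma\in\Gamma/\Gamma_1}\gamma(p)$ is a nonzero element of $\fp$ with coefficients in $K_0$. Hence $g\,q(P)=q\cdot g=0$, and $q(P)=0$.
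\end{proof}

\appendix

\section{A descent theorem for spaces of differentials}

We prove here the result used in Proposition \ref{formula}. In geometric terms it says that a foliation tangent to two fibrations is tangent to their common quotient. The proof is the familiar argument with chains of subvarieties (compare \cite{Ca}), arranged so as to apply to fields of infinite transcendence degree.

Let $k\subset A,B\subset U$ be algebraically closed fields of characteristic zero, with $A$ and $B$ of smaller cardinality than $U$. Put $C=A\cap B$, and let $G$ be the group generated by $\Aut(U/A)$ and $\Aut(U/B)$.

\begin{thm}\label{descent}
Let $\cN\subset\Omega_U$ be a $U$-subspace which is spanned by elements of $\Omega_A$, and also by elements of $\Omega_B$. Suppose that it has finite codimension in $U\Omega_B$. Then
\begin{itemize}
\item[(a)] there is a $\tau\in G$ such that $B$ and $\tau B$ are linearly disjoint over $C$;
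\item[(b)] $\cN\subset U\Omega_C$.
\end{itemize}
\end{thm}

\begin{proof}
The group $G$ preserves $\cN$ and fixes $C$ pointwise. Let $e$ be the codimension of $\cN$ in $U\Omega_B$. Put $A_j=B$ for $j$ even and $A_j=A$ for $j$ odd.

Define elements of $G$ by $\tau_0=1$ and $\tau_{j+1}=\rho_j\tau_j$, where $\rho_j\in\Aut(U/A_j)$ is chosen so that $A_j\cdot\tau_{j+1}B$ is algebraically independent of the compositum $AB$ over $A_j$. This is possible by the assumption on cardinalities. Since $A_j$ is algebraically closed, these two fields are then linearly disjoint over $A_j$.

Let $\fq_j$ be the kernel of the map
\[A_j\otimes_kB\to U,\qquad a\otimes b\mapsto a\,\tau_j(b),\]
and put $\fp_j=U\otimes_{A_j}\fq_j\subset U\otimes_kB$. This ideal is prime because $A_j$ is algebraically closed. The map $a\otimes b\mapsto a\,\tau_{j+1}(b)$ also has kernel $\fq_j$ on $A_j\otimes_kB$. By linear disjointness its kernel on $AB\otimes_kB$ is $AB\otimes_{A_j}\fq_j$. Restricting to $A_{j+1}\otimes_kB$ gives $\fq_{j+1}\subset\fp_j$, and hence
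\[\fp_0\supset\fp_1\supset\fp_2\supset\cdots.\]

The transcendence degree of $(U\otimes_kB)/\fp_j$ over $U$ equals that of $A_j\cdot\tau_jB$ over $A_j$. This is at most $e$, because $\cN$ has codimension $e$ in $U\Omega_{\tau_jB}$ and is contained in $U\Omega_{A_j}$. Dividing a domain of finite transcendence degree by a nonzero prime lowers the transcendence degree, so the chain stabilizes.

Choose an even $j$ with $\fp_j=\fp_{j+1}$, and put $\tau=\tau_j$. Use a $k$-basis of the second factor to give coordinates on $U\otimes_kB$. The subspace $\fp_j$ is spanned by vectors with coordinates in $B$, and also by vectors with coordinates in $A$. By Lemma \ref{prim} and the remark following it, $\fp_j$ is spanned by vectors with coordinates in $C$. Thus $\fq_j$ is spanned over $B$ by its intersection with $C\otimes_kB$. The image of $C\otimes_kB$ in $U$ is $\tau B$, so the multiplication map $B\otimes_C\tau B\to U$ is injective. This proves (a). For (b) we now have
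\[\cN=\cN\cap\tau\cN\subset U\Omega_B\cap U\Omega_{\tau B}=U\Omega_C.\qedhere\]
\end{proof}

\end{document}
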